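\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\NN}{\overline{\mathbb N}}
\newcommand{\F}{\mathbb F}
\newcommand{\pq}{\preccurlyeq}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\n{\mathfrak n}
\def\k{\mathfrak k}\def\r{\mathfrak r}\def\lie{\mathfrak l}

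\begin{document}

\title[Kirillov theory for traces]{Kirillov theory for traces on locally compact nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a locally compact nilpotent group with a Lie algebra, we identify the cone of all lower semicontinuous traces on the group C*-algebra with the cone of coadjoint invariant measures. No regularity, dualizability or countability is assumed. The Kirillov homeomorphism is the special case of traces with values $0$ and $\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend Kirillov's orbit method for locally compact nilpotent groups from primitive ideals to arbitrary traces. Our starting point is the work of Echterhoff and Kl\"uver \cite{EK}, which unifies results of Kirillov \cite{Kir}, Brown \cite{Bro}, Howe \cite{How} and others. They consider a second countable nilpotent group $G$ with a locally compact Lie algebra $\g$ which satisfies a dualizability condition, and they construct a continuous surjection from the space of coadjoint quasi-orbits onto $\Prim(C^*(G))$. Their main theorem says that this map is a homeomorphism if $(G,\g)$ is \emph{regular}, which means that certain sums of closed subalgebras are closed.

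Closed ideals are the same thing as lower semicontinuous traces which only take the values $0$ and $\infty$. So it is natural to ask whether the orbit method describes all traces, together with their topology. Certain traces are known to be Fourier transforms of invariant measures, for instance for
\begin{enumerate}
\item simply connected nilpotent Lie groups (Kirillov's character formula \cite{Kir} and Schiffmann's theorem on central distributions of positive type \cite{Sch});
\item finite $p$-groups of class less than $p$ and uniform pro-$p$ groups with $p$ odd (see Boyarchenko and Sabitova \cite{BS});
\item various discrete nilpotent groups, where finite traces have been studied by Corwin and Pfeffer Johnston \cite{CPJ}, Tandra and Moran \cite{TM}, and Bekka and Francini \cite{BF}.
\end{enumerate}
In general $G$ is not of type I, and a trace need not define a distribution. So the correspondence can be defined neither by disintegration over orbits nor by a Fourier transform.

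We work with \emph{Lie pairs} $(G,\g)$ in the sense of Definition \ref{def-pair}. Here $\g$ is a locally compact nilpotent Lie ring and $G$ is the same space with a Campbell--Hausdorff multiplication. All nilpotent $k$-Lie pairs of \cite{EK} are included, but we do not ask for second countability, and no odd prime has to be invertible on $\g$. Let $T(G)$ be the cone of all lower semicontinuous traces $C^*(G)_+\to[0,\infty]$, with the compact Hausdorff topology of Elliott, Robert and Santiago \cite{ERS}. Let $\widehat\g$ be the Pontryagin dual of $\g$, and let $\M(G)$ be the compact cone of $\Ad^*(G)$-invariant lower semicontinuous traces on $C_0(\widehat\g)$. Such a trace is an invariant Radon measure on an invariant open set $U\subseteq\widehat\g$, declared to be infinite on all sets not contained in $U$. We call it an \emph{invariant measure}, and we call it \emph{Radon} if $U=\widehat\g$. For $u\in C_c(G)$ we put $\hat u(f)=\int_\g u(X)f(X)\,dX$. Our main result is

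\begin{theorem}\label{thm-main}
For every Lie pair $(G,\g)$ there is a canonical additive and positively homogeneous homeomorphism
$$\Theta_G:\M(G)\to T(G).$$
It maps the invariant Radon measures onto the densely finite traces. If $\mu\in\M(G)$ and if $u\in C_c(G)$ is positive in $C^*(G)$, then $\hat u$ is real and
\begin{equation}\label{eq-char}
\Theta_G\mu(u)+\int\hat u_-\,d\mu=\int\hat u_+\,d\mu\qquad\text{in }[0,\infty].
\end{equation}
\end{theorem}

The word ``canonical'' is made precise in Remark \ref{rem-unique} and \S\ref{sec-general}. The correspondence is functorial, and it computes the traces of monomial representations:

\begin{theorem}\label{thm-funct}
Let $(G,\g)$ and $(H,\h)$ be second countable Lie pairs.
\begin{enumerate}
\item If $\phi:\h\to\g$ is a continuous homomorphism, then $\Theta_H\circ\phi^*=\phi^*\circ\Theta_G$. Here $\phi^*$ pulls traces back along $C^*(H)\to M(C^*(G))$ and pushes measures forward along $\widehat\g\to\widehat\h$.
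\item Let $\r$ be a closed subalgebra of $\g$, let $f\in\widehat\g$ be trivial on $[\r,\r]$, and let $\varphi_f=f|_R$. Then $\Tr\circ\ind_R^G\varphi_f=\Theta_G(\mu_{f,\r})$, where
$$\mu_{f,\r}(F)=\int_{G/R}\int_{\r^\perp}F\big(\Ad^*(x)(f\chi)\big)\,d\chi\,dx.$$
\end{enumerate}
\end{theorem}

Restricting $\Theta_G$ to the elements with values $0$ and $\infty$, we obtain the main theorem of \cite{EK} without its extra hypotheses:

\begin{theorem}\label{thm-ideals}
For every Lie pair there is an order reversing isomorphism $\Omega\mapsto I(\Omega)$ from the closed invariant subsets of $\widehat\g$ onto the closed ideals of $C^*(G)$ such that $I(\supp\mu)=\ker\Theta_G\mu$. If $G$ is $\sigma$-compact, then $\kappa(f)=I(\overline{\Ad^*(G)f})$ induces a homeomorphism from the quasi-orbit space $\widehat\g/\!\sim$ onto $\Prim(C^*(G))$. For dualizable $k$-Lie pairs, $\kappa$ is the Kirillov map of \cite{EK}.
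\end{theorem}

If $G$ is not $\sigma$-compact, we do not know whether every primitive ideal is of the form $\kappa(f)$. For prime ideals this is false (Example \ref{ex-prime}).

For regular pairs, \cite[Theorem 1.3]{EK} shows that locally closed orbits give GCR representations and closed orbits give CCR representations. For general pairs the converse fails (Example \ref{ex-CCR}). The exact condition is the following.

\begin{theorem}\label{thm-GCR}
Let $(G,\g)$ be a dualizable $k$-Lie pair, let $\r$ be a standard polarization for $f$ in the sense of \cite{EK}, and let $\pi_f=\ind_R^G\varphi_f$. Then $\pi_f$ is GCR if and only if $\mu_{f,\r}$ is finite on a neighbourhood of $f$, and $\pi_f$ is CCR if and only if $\mu_{f,\r}$ is Radon. These conditions hold if $\Ad^*(G)f$ is locally closed or closed, respectively.
\end{theorem}

We also mention the preprint \cite{OAI}, according to which the trace cone determines a separable nuclear C*-algebra after tensoring with the Razak--Jacelon algebra $\mathcal W$ and the compact operators $\mathcal K$. Granting this result, which we do not use, Theorem \ref{thm-main} shows that the coadjoint action determines $C^*(G)\otimes\mathcal W\otimes\mathcal K$ for second countable $G$.

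Our proof uses the reduction of Kirillov and Howe to a normal subgroup which depends on the central character. As in Joy's paper \cite{Joy} and in \cite{EK}, this subgroup varies in Fell's space of closed subgroups. But we never decompose a restriction into irreducibles. We keep it as one invariant trace, and this is why regularity plays no role.

In \S\ref{sec-prel} we show how to glue isomorphisms of trace cones over a compact space, and in \S\ref{sec-descent} we descend traces to normal subgroups. Lie pairs are introduced in \S\ref{sec-pairs}. For second countable groups we construct $\Theta_G$ in \S\ref{sec-map} and prove Theorem \ref{thm-funct} in \S\ref{sec-funct}. The remaining theorems are proved in \S\ref{sec-general} and \S\ref{sec-GCR}, and \S\ref{sec-ex} contains the examples.

\section{Some preliminaries on traces}\label{sec-prel}

A \emph{trace} on a C*-algebra $A$ will always be a lower semicontinuous, additive and positively homogeneous map $\tau:A_+\to[0,\infty]$ with $\tau(0)=0$ and $\tau(x^*x)=\tau(xx^*)$. We write $T(A)$ for the set of traces and $a_\eps$ for $(a-\eps)_+$. The following facts are taken from \cite[Lemma 2.2 and \S3]{ERS}. We have
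\begin{equation}\label{eq-KR}
\|a-b\|<\eps\quad\Longrightarrow\quad\tau(a_\eps)\le\tau(b).
\end{equation}
A net $\tau_i$ converges to $\tau$ if and only if
$$\limsup\tau_i(a_\eps)\le\tau(a)\le\liminf\tau_i(a)\qquad\text{for all }a\in A_+,\ \eps>0.$$
This topology is compact Hausdorff, and it is metrizable if $A$ is separable. Addition, multiplication by positive scalars and pull-back along $*$-homomorphisms are continuous. In particular $T(A/I)$ is a closed subspace of $T(A)$, and $T(B\oplus A)=T(B)\times T(A)$.

\begin{remark}\label{rem-traces}
We need three further standard facts.\\
{\bf (a)} The idempotents $\tau=\tau+\tau$ are the traces $\tau_I$ which vanish on a closed ideal $I$ and are infinite elsewhere. We have $t\tau\to\tau_{\ker\tau}$ as $t\to\infty$. Moreover, $\tau$ is densely finite if and only if $t\tau\to0$ as $t\to0$ (see \cite[\S3.2]{ERS}).\\
{\bf (b)} Each $\tau$ has a canonical extension to a normal trace $\bar\tau$ on $A^{**}$. If $I$ is the closure of its ideal of definition, take the normal extension of the densely finite trace $\tau|_I$ to $I^{**}$, and let $\bar\tau$ be infinite off $I^{**}$. A normal trace is a directed supremum of normal positive functionals. It therefore commutes with weak integrals of weakly continuous positive functions against Radon measures. We refer to this as Tonelli's theorem.\\
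{\bf (c)} A normal weight $\varphi$ on a von Neumann algebra $W$ is a trace if it is invariant under conjugation by a group of unitaries which generates $W$. Indeed, the left ideals $\{x:\varphi(x^*x)<\infty\}$ and $\{x:\varphi(x^*x)=0\}$ have weak closures $We$ and $We'$, where the projections $e,e'$ are invariant, hence central. On $W(e-e')$ the weight is faithful and semifinite, and its centralizer contains the given unitaries \cite[Theorem VIII.2.6]{Tak}. So it is a trace there. It vanishes on $We'$ and is infinite off $We$.
\end{remark}

\begin{lemma}\label{lem-rescale}
Let $a,b\in A_+$, $\eps>0$ and $0\le\delta_i\to0$. If $\tau_i(a_\eps)>\tau_i(b_{\delta_i})$ for all $i$, then, after rescaling the $\tau_i$ and passing to a subnet, we have $\tau_i\to\tau$ with $\tau(a)>\tau(b)$.
\end{lemma}

\begin{proof}
Rescale so that $\tau_i(a_\eps)>1>\tau_i(b_{\delta_i})$, and let $\tau$ be a cluster point. Then $\tau(b_\delta)\le1$ for all $\delta>0$, so $\tau(b)\le1$. On the other hand $\tau(a_{\eps/2})\ge1$ and $a\ge(1+\frac{\eps}{2\|a\|})a_{\eps/2}$, so $\tau(a)>1$.
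\end{proof}

In particular, if $\mathcal R\subseteq T(A)$ is closed and stable under positive scalars, then
\begin{equation}\label{eq-Dini}
\tau(a)\le\tau(b)\text{ on }\mathcal R\quad\Longrightarrow\quad\forall\eps>0\ \exists\delta>0:\ \tau(a_\eps)\le\tau(b_\delta)\text{ on }\mathcal R.
\end{equation}

\begin{definition}
A \emph{cone} is a closed subset of some $T(B)$ which contains $0$ and is stable under sums and positive scalars. A \emph{morphism} of cones is a continuous map which preserves $0$, sums and scalars. A map $\Psi$ from a cone $C\subseteq T(B)$ to $T(A)$ is \emph{representable} if for all $a\in A_+$ and $\eps>0$ there is $b\in B_+$ with
$$\Psi\mu(a_\eps)\le\mu(b)\le\Psi\mu(a)\qquad\text{for all }\mu\in C.$$
An \emph{equivalence} is a bijective morphism $\Psi$ between two cones such that $\Psi$ and $\Psi^{-1}$ are representable.
\end{definition}

Applying \eqref{eq-Dini} to graphs, we see that compositions of equivalences are equivalences. The technique of comparing positive elements through traces goes back to Cuntz and Pedersen; see \cite{ERS,Rob}.

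Now let $\Y$ be a compact Hausdorff space and let $B$ be a $C(\Y)$-algebra, so that we have a unital homomorphism from $C(\Y)$ to the center of $M(B)$. For $d\in C(\Y)_+$ put $(d\mu)(b)=\mu(db)$. We say that $\mu$ is \emph{concentrated at $y$} if $d\mu=0$ whenever $d(y)=0$. In that case $\mu(db)=d(y)\mu(b)$ for all $d$, with $0\cdot\infty=0$. This is a closed condition on the pair $(y,\mu)$. We write $C_y$ for the set of elements of a cone $C$ which are concentrated at $y$.

\begin{lemma}\label{lem-local}
Let $C\subseteq T(B)$ be a cone which is stable under $C(\Y)_+$, let $\Psi:C\to T(A)$ be a morphism, and let $a,a'\in A_+$. If $\Psi\mu(a)\le\Psi\mu(a')$ for all $\mu\in\bigcup_yC_y$, then this holds for all $\mu\in C$. In particular, a morphism on $C$ is determined by its values on $\bigcup_yC_y$.
\end{lemma}

\begin{proof}
Suppose that $\Psi\mu(a_\eps)>\Psi\mu(a')$ for some $\mu$ and $\eps$. For every finite open cover $i$ of $\Y$, some member $d_i$ of a subordinate partition of unity satisfies $\Psi(d_i\mu)(a_\eps)>\Psi(d_i\mu)(a')$. Order the covers by refinement. Along a subnet, the supports of the $d_i$ shrink to a point $y$. By Lemma \ref{lem-rescale}, suitable multiples of the $d_i\mu$ have a cluster point $\mu_0$ with $\Psi\mu_0(a)>\Psi\mu_0(a')$. But $\mu_0\in C_y$, a contradiction. For the last assertion, regard two morphisms as one morphism into $T(A\oplus A)$.
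\end{proof}

\begin{proposition}\label{prop-glue}
Let $A$ and $B$ be $C(\Y)$-algebras, let $\Gamma$ be a group of $C(\Y)$-linear automorphisms of $B$, and let $C=T(B)^\Gamma$. Suppose that $\theta_y:C_y\to T(A)_y$, $y\in\Y$, are equivalences such that
$$\mathcal R=\{(y,\mu,\theta_y\mu):y\in\Y,\ \mu\in C_y\}$$
is closed in $\Y\times T(B)\times T(A)$. Then the $\theta_y$ extend to an equivalence $\Theta:C\to T(A)$. For each $a\in A_+$ there are $b_n\in B_+$ such that $\mu(b_n)$ increases to $\Theta\mu(a)$ for all $\mu\in C$.
\end{proposition}

\begin{proof}
Elements of $A_+$ and of $B_+$ define functions on $\mathcal R$, and we write $x\pq x'$ for the pointwise order of these functions. By \eqref{eq-Dini}, if $x\pq x'$ and $\eps>0$, then $x_\eps\pq x'_\delta$ for some $\delta>0$. By Lemma \ref{lem-local}, $b\pq b'$ implies $\mu(b)\le\mu(b')$ for all $\mu\in C$.

We claim that for $a\in A_+$ and $\eps>0$ there is $b\in B_+$ with $a_{2\eps}\pq b\pq a$. Fix $y$, and choose $c\in B_+$ with $\tau(a_\eps)\le\mu(c)\le\tau(a)$ for all $(y,\mu,\tau)\in\mathcal R$. Since $\mathcal R$ is closed, Lemma \ref{lem-rescale} gives $\delta>0$ and a neighbourhood $U$ of $y$ such that $\tau(a_{2\eps})\le\mu(c_\delta)$ on the part of $\mathcal R$ over $U$. A second application shows that also $\mu(c_\delta)\le\tau(a)$ there, after shrinking $U$. Patching finitely many such elements $c_\delta$ with a partition of unity, we obtain $b$.

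By the claim there are $b_n$ with $a_{1/n}\pq b_n\pq a_{1/(n+1)}$. Define
$$\Theta\mu(a)=\sup\{\mu(b):b\in B_+,\ b\pq a\}.$$
If $b\pq a$ and $\delta>0$, then $b_\delta\pq a_{1/n}\pq b_n$ for large $n$. Hence $\mu(b_n)$ increases to $\Theta\mu(a)$, and $\Theta\mu(a)=\sup_\eps\Theta\mu(a_\eps)$. The function $\Theta\mu$ is monotone for $\pq$. So it satisfies the trace identity, and it is lower semicontinuous by \eqref{eq-KR}. It is clearly homogeneous and superadditive. It is subadditive because $(a+a')_\eps\pq a_{1/n}+a'_{1/n}\pq b_n+b_n'$ for $2/n<\eps$, where the $b_n'$ belong to $a'$.

Thus $\Theta$ is a linear and representable map $C\to T(A)$ which extends the $\theta_y$. Let $\mu_i\to\mu$. The definition gives $\Theta\mu(a)\le\liminf\Theta\mu_i(a)$. Choosing $b\pq a$ and $\delta$ with $a_\eps\pq b_\delta$, we also get
$$\limsup\Theta\mu_i(a_\eps)\le\limsup\mu_i(b_\delta)\le\mu(b)\le\Theta\mu(a).$$
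So $\Theta$ is continuous. The same construction extends the $\theta_y^{-1}$ to a representable morphism $T(A)\to T(B)$. It takes values in $C$, because $b$ and its $\Gamma$-translates define the same function on $\mathcal R$. The two morphisms are mutually inverse by Lemma \ref{lem-local}.
\end{proof}

\section{Descent of traces to normal subgroups}\label{sec-descent}

Let $H$ be a second countable unimodular group and let $N$ be a closed normal subgroup such that $Q=H/N$ is abelian. We fix Haar measures which satisfy Weil's formula, and we give $\widehat Q$ the dual measure. Put $A=C^*(H)$ and $B=C^*(N)\subseteq M(A)$, and let $\widehat Q$ act on $A$ by $\alpha_\chi(u)=\chi u$. We need a version of the theory of dual weights and induced traces (see \cite{Gre,Haa}) which allows arbitrary domains and varying groups, so we include the proofs.

We call $a\in A_+$ \emph{integrable} if there is $P(a)\in B_+$ with $\omega(P(a))=\int_{\widehat Q}\omega(\alpha_\chi a)\,d\chi$ for all $\omega\in A^*_+$.

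\begin{remark}\label{rem-P}
{\bf (a)} Every $u\in C_c(H)\cap A_+$ is integrable, and $P(u)=u|_N$. Indeed, if $\omega$ is given by the positive definite function $\varphi$, then $\chi\mapsto\omega(\alpha_\chi u)$ is the Fourier transform of $xN\mapsto\int_N(u\varphi)(xn)\,dn$. It is nonnegative, so Fourier inversion applies.\\
{\bf (b)} If $a$ is integrable and $c\in M(B)$, then $P(c^*ac)=c^*P(a)c$.\\
{\bf (c)} If $\xi\in C_c(H)$ and $a\in A_+$, then $\xi^*a\xi$ is integrable. This follows from (a) by approximation, since $\pm\xi^*(a-a')\xi\le\|a-a'\|\xi^*\xi$.\\
{\bf (d)} Choose $0\le\xi_j\in C_c(H)$ with supports shrinking to the identity, normalized so that $u_j=\xi_j^*\xi_j$ has integral $1$ over $N$. Then the $e_j=P(u_j)$ are positive contractions which form an approximate unit of $B$.
\end{remark}

\begin{proposition}\label{prop-descent}
For every $\widehat Q$-invariant $\tau\in T(H)$ there is a unique $\tau^N\in T(N)$ such that
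\begin{equation}\label{eq-descent}
\tau^N(P(a))=\tau(a)\qquad\text{for all integrable }a.
\end{equation}
The \emph{descent map} $\tau\mapsto\tau^N$ is a linear monotone bijection $T(H)^{\widehat Q}\to T(N)^H$. Both it and its inverse are representable.
\end{proposition}

\begin{proof}
Every $b\in B_+$ is the limit of the elements $P(b^{1/2}u_jb^{1/2})=b^{1/2}e_jb^{1/2}\le b$. Every $a\in A_+$ is a limit of integrable elements $\xi^*a\xi$ with $\|\xi\|_1\le1$, and $\tau(\xi^*a\xi)\le\tau(a)$. Hence each of the two traces in \eqref{eq-descent} determines the other, monotonically and, by \eqref{eq-KR}, representably.

To construct $\tau^N$, put $\sigma_j(b)=\tau(u_j^{1/2}bu_j^{1/2})$. For integrable $a$, Tonelli's theorem, the trace identity and the invariance of $\tau$ give
$$\sigma_j(P(a))=\int\tau\big(u_j^{1/2}\alpha_\chi(a)u_j^{1/2}\big)d\chi=\int\tau\big(a^{1/2}\alpha_{\bar\chi}(u_j)a^{1/2}\big)d\chi=\tau(a^{1/2}e_ja^{1/2})\to\tau(a).$$
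Taking $a=c^*u_ic$ with $c\in B$, we get
$$\sigma_i(cc^*)=\tau(c^*u_ic)=\lim_j\sigma_j(c^*e_ic)\le\liminf_j\sigma_j(c^*c).$$
For $c=b^{1/2}$ this shows that $\tau^N:=\lim\sigma_j$ exists and equals $\sup\sigma_j$. So $\tau^N$ is additive, lower semicontinuous and linear in $\tau$. For general $c$ it gives the trace identity. Equation \eqref{eq-descent} holds, and $\tau^N$ is $H$-invariant by uniqueness.

It remains to prove surjectivity. Let $\rho$ be a unitary representation of $N$ in a von Neumann algebra $W$ with a normal trace $t$. A Borel section $s:Q\to H$ realizes $\ind_N^H\rho$ as a representation $\pi_s$ in $\mathcal B(L^2Q)\bar\otimes W$, namely
$$(\pi_s(x)\eta)(z)=\rho\big(s(z)^{-1}x\,s(\dot x^{-1}z)\big)\eta(\dot x^{-1}z).$$
We let functions on $Q$ act by multiplication, so that $\pi_s(\alpha_\chi a)=\chi\pi_s(a)\bar\chi$. Let $0\le\beta\in C_c(Q)$ with $\|\beta\|_2=1$, and let $V$ be the isometry $v\mapsto\beta\otimes v$. By Plancherel's theorem, $\int\bar\chi VV^*\chi\,d\chi=\beta^2$. For integrable $a$, the trace identity and Tonelli's theorem now give
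\begin{equation}\label{eq-induced}
\begin{split}
(\Tr\otimes t)(\beta\pi_s(a)\beta)&=\int t\big(V^*\pi_s(\alpha_\chi a)V\big)\,d\chi=t\big(V^*\pi_s(P(a))V\big)\\
&=\int_Q\beta(z)^2\,t\big(\rho(s(z)^{-1}P(a)s(z))\big)\,dz.
\end{split}
\end{equation}
Given $\sigma\in T(N)^H$, take $W=B^{**}$ and $t=\bar\sigma$. Then $\varphi(a)=(\Tr\otimes\bar\sigma)(\beta\pi_s(a)\beta)$ is a $\widehat Q$-invariant normal weight on $A^{**}$. It does not depend on $s$, since changing $s$ conjugates $\pi_s$ by a unitary in $L^\infty(Q)\bar\otimes W$. For $x\in H$ the map $s'=xs(\cdot)x^{-1}$ is another section, and $\pi_{s'}\circ\Ad x=(\mathrm{id}\otimes\Ad x)\circ\pi_s$. Hence $\varphi$ is $H$-invariant, and so it is a trace by Remark \ref{rem-traces}(c). By \eqref{eq-induced}, its restriction to $A$ descends to $\sigma$.
\end{proof}

By uniqueness, descent commutes with twisting by characters of $H$, with isomorphisms of pairs $(H,N)$ which respect the measure on $Q$, and with dividing by a closed normal subgroup of $H$ contained in $N$.

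We say that $x\in H$ \emph{acts by $\lambda\in\mathbb T$ in $\tau$} if the multiplier $\delta_x$ acts as the scalar $\lambda$ on $A/\ker\tau$. Let $S(\tau)$ be the set of all such pairs $(x,\lambda)$.

\begin{lemma}\label{lem-descent}
Descent has the following properties.
\begin{enumerate}
\item If $\tau\ne0$ is $\widehat Q$-invariant, then $S(\tau)=S(\tau^N)$.
\item Let $L$ be a closed subgroup with $N\subseteq L\subseteq H$. Then $\tau$ is $\widehat{H/N}$-invariant if and only if $\tau$ is $\widehat{H/L}$-invariant and $\tau^L$ is $\widehat{L/N}$-invariant. In that case $(\tau^L)^N=\tau^N$.
\item For every $\tau\in T(H)$ we have $\bar\tau|_B=\big(\int_{\widehat Q}\tau\circ\alpha_\chi\,d\chi\big)^N$.
\item For every representation $\rho$ of $N$ we have $(\Tr\circ\ind_N^H\rho)^N=\int_Qx\cdot(\Tr\circ\rho)\,d\dot x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x$ acts by $\lambda$, it also acts by $\chi(x)\lambda$ for all $\chi\in\widehat Q$, so $x\in N$. For $x\in N$ put $c=\delta_x-\lambda$. Then $(x,\lambda)\in S(\tau)$ if and only if $\tau(c^*ac)=0$ for a dense set of $a\in A_+$, and similarly for $\tau^N$. Now use Remark \ref{rem-P}(b).

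(2) The first assertion holds since descent is injective and commutes with twisting, and since $\widehat{H/N}\to\widehat{L/N}$ is onto. By Remark \ref{rem-P}, both $(\tau^L)^N$ and $\tau^N$ take the value $\tau(b^{1/2}u_jb^{1/2})$ at $b^{1/2}e_jb^{1/2}$, so they agree.

The integrals in (3) and (4) are traces by Fatou's lemma. Assertion (3) follows from Tonelli's theorem. For (4) take $t=\Tr$ in \eqref{eq-induced}. The outer terms are homogeneous in $\beta$, so we may let $\beta$ increase to $1$.
\end{proof}

We now let the groups vary, using a form of Fell's subgroup algebra \cite{Fel}. Put $\NN=\mathbb N\cup\{\infty\}$. Let $H_n\to H_\infty$ be a convergent sequence of closed unimodular subgroups of a second countable group, with Haar measures normalized so that they converge vaguely. Let $\mathbf H=\{(n,x):n\in\NN,\ x\in H_n\}$. Every point of $\mathbf H$ lies on a continuous section $\NN\to\mathbf H$. Let $C^*(\mathbf H)$ be the completion of $C_c(\mathbf H)$, with fibrewise convolution, in the norm $\sup_n\|u(n)\|_{C^*(H_n)}$. Continuous sections act on it as unitary multipliers.

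The C*-seminorm $\limsup_n\|u(n)\|$ is dominated by $\|u(\infty)\|_1$, hence by $\|u(\infty)\|$. So $T(H_n)$ is exactly the set of traces on the $C(\NN)$-algebra $C^*(\mathbf H)$ which are concentrated at $n$. For $\tau_n\in T(H_n)$ we write $(H_n,\tau_n)\to(H_\infty,\tau_\infty)$ if $\tau_n\to\tau_\infty$ in $T(C^*(\mathbf H))$. Every sequence $\tau_n\in T(H_n)$ has a subsequence which converges in this sense.

This notion is compatible with reindexing. If $n_j\to n$ in $\NN$ and $\tau_j\in T(H_{n_j})$, then $(H_{n_j},\tau_j)\to(H_n,\tau)$ if and only if $\tau_j\to\tau$ in $T(C^*(\mathbf H))$. One direction follows from the obvious $*$-homomorphism, and the other then follows from compactness.

\begin{proposition}\label{prop-cont}
Let $H_n\to H=H_\infty$ and $N_n\to N=N_\infty$, where each $N_n$ is normal in $H_n$ with abelian quotient $Q_n$. Assume that each character of $Q_\infty$ extends to a continuous function on $\mathbf H$ which restricts to a character of every $Q_n$. If $\tau_n$ is $\widehat Q_n$-invariant and $(H_n,\tau_n)\to(H,\tau)$, then $\tau$ is $\widehat Q_\infty$-invariant and $(N_n,\tau_n^{N_n})\to(N,\tau^N)$. In particular, the descent map of Proposition \ref{prop-descent} is an equivalence.
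\end{proposition}

\begin{proof}
We may assume that $\sigma_n=\tau_n^{N_n}$ converges to some $\sigma\in T(N)$. The extended characters act on $C^*(\mathbf H)$ by automorphisms which fix all $\tau_n$. The continuous sections of $\mathbf H$ act on $C^*(\mathbf N)$ by automorphisms which fix all $\sigma_n$. Hence $\tau$ is $\widehat Q_\infty$-invariant and $\sigma$ is $H$-invariant, say $\sigma=\tilde\tau^N$.

Extend the element $u_j\in C_c(H)$ of Remark \ref{rem-P}(d) to some $u=\xi^*\xi\in C_c(\mathbf H)$ with $\|u(n)|_{N_n}\|_1\le1$ for all $n$. The algebra $C^*(\mathbf N)$ acts on $C^*(\mathbf H)$ by multipliers. For $b\in C^*(\mathbf N)_+$ we get
$$\tau^N(b_\eps^{1/2}e_jb_\eps^{1/2})=\tau(b_\eps^{1/2}ub_\eps^{1/2})\le\liminf\tau_n(b_\eps^{1/2}ub_\eps^{1/2})\le\liminf\sigma_n(b_\eps)\le\sigma(b).$$
Thus $\tau^N\le\sigma$. Next let $a\in C^*(\mathbf H)_+$, and let $\xi\in C_c(\mathbf H)$ with $\|\xi(n)\|_1\le1$ for all $n$. The approximation in Remark \ref{rem-P}(c) is uniform in $n$, so the fibrewise integral $b=P(\xi^*a_\eps\xi)$ lies in $C^*(\mathbf N)$. Therefore
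$$\tilde\tau(\xi^*a_\eps\xi)=\sigma(b)\le\liminf\sigma_n(b)\le\liminf\tau_n(a_\eps)\le\tau(a).$$
Thus $\tilde\tau\le\tau$, and hence $\sigma\le\tau^N$. For the last assertion take constant sequences of groups.
\end{proof}

\section{Nilpotent Lie pairs}\label{sec-pairs}

Fix integers $k,q\ge1$ and a subring $\Lambda\subseteq\mathbb Q$ such that $q/p\in\Lambda$ for all primes $p\le k$, and such that $\frac12\in\Lambda$ if $k\ge2$. Let $\mathrm{CH}_n$ be the component of degree $n$ of the Campbell--Hausdorff series. For a Lie ring $\g$ we put $\g^1=\g$ and $\g^{j+1}=[\g^j,\g]$.

\begin{definition}\label{def-pair}
A \emph{Lie pair} $(G,\g)$ consists of a locally compact topological Lie algebra $\g$ over the discrete ring $\Lambda$ with $\g^{k+1}=0$, and of the group $G$ with underlying space $\g$ and multiplication
$$X\cdot Y=\sum_{n=1}^kq^{n-1}\mathrm{CH}_n(X,Y).$$
\end{definition}

The $k$-Lie pairs of \cite{EK} are the second countable Lie pairs with $q=1$ and $\Lambda=\mathbb Z[\frac1{k!}]$ or $\Lambda=\mathbb Q$. Rescaling by $q$ is the device familiar from uniform pro-$p$ groups (see \cite{BS}). For an odd prime $p$, the choice $\Lambda=\mathbb Z_{(p)}$, $q=p$ is allowed for every $k$.

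The coefficients of $\mathrm{CH}_n$ in a Hall basis have $p$-adic valuation at least $-\frac{n-1}{p-1}$ \cite[Chapter II, \S8]{Bou}, and so has $1/n!$. It follows that, for $2\le n\le k$, the coefficients of $q^{n-1}\mathrm{CH}_n$ and the number $q^n/n!$ lie in $q\Lambda$. So the multiplication makes sense. The usual identities hold in free nilpotent Lie algebras over $\Lambda$, since these are torsion free. Hence $G$ is a group, and conjugation by $Y$ is the automorphism $\Ad(Y)=\exp(q\ad Y)$ of $\g$.

Subalgebras and ideals are always closed $\Lambda$-submodules, and capital letters denote the corresponding subgroups. An ideal has the same cosets for both group laws, and the quotient is again a Lie pair. Weil's formula, applied along a central series, shows that a Haar measure of $\g$ is a two-sided Haar measure of $G$. We always use the same measure for both, and we identify $C^*(\g)$ with $C_0(\widehat\g)$ via $u\mapsto\hat u$.

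We call a subalgebra $\n\subseteq\h$ \emph{coabelian} if it contains $[\h,\h]$. Then $H/N=\h/\n$ as groups, and the dual group is the annihilator $\n^\perp\subseteq\widehat\h$. Thus \S\ref{sec-descent} applies both to $(H,N)$ and to the additive groups $(\h,\n)$. We write $\mu^N$ for the descent of an $\n^\perp$-invariant measure $\mu$. It is $H$-invariant if and only if $\mu$ is, and
\begin{equation}\label{eq-Weil}
\int F\,d\mu=\int_{\widehat\n}\int_{\n^\perp}F(f\chi)\,d\chi\,d\mu^N(f|_\n)\qquad\text{for }F\in C_0(\widehat\h)_+.
\end{equation}
This is \eqref{eq-descent} if $F$ has compact support, and it follows in general by monotone convergence.

In a second countable $\g$, limits of subalgebras are subalgebras, and limits of coabelian inclusions are coabelian. The assumption of Proposition \ref{prop-cont} always holds for such inclusions. Indeed, characters extend to $\g$, and $\n_n\to\n$ implies that the annihilators in $\widehat\g$ converge \cite[Theorem 1.1]{Cor}.

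\section{The Kirillov map for traces}\label{sec-map}

In this section and the next, all Lie pairs are second countable. For $l\ge2$ let $\gamma_l(\h)$ be the closure of $q\h^l$. For $X\in\h$ and $Z\in\gamma_l(\h)$ we have
$$X\cdot Z\equiv Z\cdot X\equiv X+Z\mod\gamma_{l+1}(\h).$$
For $l\ge1$ let $T_l(H)\subseteq T(H)$ and $\M_l(H)\subseteq\M(H)$ consist of the elements in which $\gamma_{l+1}(\h)$ acts trivially. For $l=k$ this is no restriction. Since $H/\gamma_2(\h)$ and $\h/\gamma_2(\h)$ are the same abelian group, we have $\M_1(H)=T_1(H)$.

\begin{proposition}\label{prop-main}
For every $l\ge1$ there are equivalences $\Theta_H:\M_l(H)\to T_l(H)$, one for each Lie pair $(H,\h)$, which are the identity on $\M_1(H)$ and have the following properties.
\begin{enumerate}
\item[(a)] They commute with isomorphisms of Lie pairs.
\item[(b)] $S(\Theta_H\mu)=S(\mu)$.
\item[(c)] If $\lie\subseteq\h$ is coabelian and $\mu$ is $\lie^\perp$-invariant, then so is $\Theta_H\mu$, and $(\Theta_H\mu)^L=\Theta_L(\mu^L)$.
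\item[(d)] Let $\h_n\to\h$ be subalgebras of some $\g$, let $\mu_n\in\M_l(H_n)$, and suppose that $(\h_n,\mu_n)\to(\h,\mu)$. Then $\mu\in\M_l(H)$ and $(H_n,\Theta_{H_n}\mu_n)\to(H,\Theta_H\mu)$.
\item[(e)] The character formula \eqref{eq-char} holds.
\end{enumerate}
\end{proposition}

We argue by induction on $l$. Given a convergent sequence $\h_n\to\h_\infty$, let $A$ be the image of $C^*(\mathbf H)$ in $\prod_{n\in\NN}C^*(H_n/\gamma_{l+1}(\h_n))$. Let $B$ be the analogous algebra for the additive groups $\h_n$. Let $\Gamma$ be the Lie algebra of continuous sections, which acts on $B$ through $\Ad$. The evaluation maps $\Gamma\to\h_n$ are onto, and the sections in $q\Gamma^{l+1}$ define trivial multipliers of $A$ and $B$. Hence the elements of $T(A)$ and $T(B)^\Gamma$ which are concentrated at $n$ form the cones $T_l(H_n)$ and $\M_l(H_n)$.

For $l=1$ we have $A=B$, which gives (d). The other properties are clear, since everything takes place in the abelian group $\h/\gamma_2(\h)$. So let $l\ge2$, and assume the proposition for $l-1$.

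For a character $\psi$ of $\gamma_l(\h)/\gamma_{l+1}(\h)$, let $T_\psi(H)$ and $\M_\psi(H)$ consist of the elements in which $\gamma_l(\h)$ acts by $\psi$. Put
$$\n_\psi=\{X\in\h:\psi(q[Y,X])=1\text{ for all }Y\in\h^{l-1}\}.$$
This is a closed $\Lambda$-submodule because $[Y,\lambda X]=[\lambda Y,X]$. It is coabelian, and $\psi$ is trivial on $\gamma_l(\n_\psi)$. The next lemma is the form which the Kirillov--Howe reduction (\cite[Proposition 5]{How}, \cite[\S3]{EK}) takes for traces.

\begin{lemma}\label{lem-fibre}
All elements of $T_\psi(H)$ and $\M_\psi(H)$ are $\n_\psi^\perp$-invariant. There is a unique equivalence $\theta_\psi:\M_\psi(H)\to T_\psi(H)$ with the following property: if $\k\subseteq\n_\psi$ is coabelian in $\h$ and $\mu$ is $\k^\perp$-invariant, then so is $\theta_\psi\mu$, and
\begin{equation}\label{eq-theta}
(\theta_\psi\mu)^K=\Theta_K(\mu^K).
\end{equation}
\end{lemma}

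\begin{proof}
The characters $\chi_Y(X)=\psi(q[Y,X])$, $Y\in\h^{l-1}$, form a dense subgroup of $\n_\psi^\perp$. We have
$$\Ad(Y)X\equiv X+q[Y,X]\equiv X\cdot q[Y,X]\mod\gamma_{l+1}(\h).$$
So $\Ad(Y)$ and $\alpha_{\chi_Y}$ induce the same automorphism of the quotient of $C^*(H)$, or of $C^*(\h)$, on which $\gamma_l(\h)$ acts by $\psi$. Thus the traces in question are fixed by all $\chi_Y$. The stabilizer of a trace is closed by lower semicontinuity, and the first assertion follows.

Put $N=N_\psi$. By \S\ref{sec-descent}, descent is an equivalence from $T_\psi(H)$ onto the cone of $H$-invariant elements of $T(N)$ in which $\gamma_l(\h)$ acts by $\psi$. The same holds for measures. These two cones lie in $T_{l-1}(N)$ and $\M_{l-1}(N)$, and they correspond under $\Theta_N$ by (a) and (b). So \eqref{eq-theta} with $K=N$ defines an equivalence $\theta_\psi$. For general $K$, the formula follows from Lemma \ref{lem-descent}(2) and property (c) for $\Theta_N$.
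\end{proof}

We return to the algebras $A$ and $B$. Choose a countable additive subgroup $\Delta\subseteq q\Gamma^l$ whose values at each $n\in\NN$ are dense in $\gamma_l(\h_n)$. It acts on $A$ and on $B$ by central unitary multipliers, and on $B$ these are fixed by $\Ad(\Gamma)$. So both algebras are $C(\Y)$-algebras for the compact metrizable space $\Y=\NN\times\widehat\Delta$.

If a nonzero trace is concentrated at $y=(n,\chi)$, then a dense subgroup of $\gamma_l(\h_n)$ acts in it by scalars. So $\gamma_l(\h_n)$ acts by a continuous character $\psi$, which is determined by $\psi(Z(n))=\chi(Z)$ for $Z\in\Delta$. When such a $\psi$ exists and is trivial on $\gamma_{l+1}(\h_n)$, we write $y=(n,\psi)$. Then $T(A)_y=T_\psi(H_n)$ and $T(B)^\Gamma_y=\M_\psi(H_n)$, and we put $\theta_y=\theta_\psi$. For all other $y$, both cones are zero.

\begin{lemma}\label{lem-closed}
The set $\mathcal R$ of all triples $(y,\mu,\theta_y\mu)$ is closed.
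\end{lemma}

\begin{proof}
Let $(y_j,\mu_j,\tau_j)\in\mathcal R$ converge to $(y,\mu,\tau)$. Then $\mu$ and $\tau$ are concentrated at $y$. We may assume that all $\mu_j$ are nonzero, so that $y_j=(n_j,\psi_j)$ with $n_j\to n$. We reindex, and write $\h_j$ and $\h$ for $\h_{n_j}$ and $\h_n$. After passing to a subsequence, the subalgebras $\k_j=\n_{\psi_j}\subseteq\h_j$ converge to a coabelian subalgebra $\k\subseteq\h$.

We have $\tau_j^{K_j}=\Theta_{K_j}(\mu_j^{K_j})$, where $\mu_j^{K_j}\in\M_{l-1}(K_j)$. Proposition \ref{prop-cont} and property (d) for $l-1$ show that $\mu$ and $\tau$ are $\k^\perp$-invariant and that
$$\tau^K=\Theta_K(\mu^K).$$
If $\mu=0$, then $\tau=0$ and we are done. Otherwise $y=(n,\psi)$ for some $\psi$. Let $X\in\k$ and $Y\in\h^{l-1}$, and choose $X_j\in\k_j$ and $Y_j\in\h_j^{l-1}$ converging to them. Each $q[Y_j,X_j]$ acts trivially in $\mu_j$. The traces in which a given section acts trivially form a closed set, so $q[Y,X]$ acts trivially in $\mu$. Hence $\psi(q[Y,X])=1$, which shows that $\k\subseteq\n_\psi$. Now \eqref{eq-theta} gives $(\theta_\psi\mu)^K=\tau^K$, and so $\tau=\theta_\psi\mu$.
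\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
By Proposition \ref{prop-glue}, the $\theta_y$ extend to an equivalence $T(B)^\Gamma\to T(A)$. By Lemma \ref{lem-local}, it restricts to equivalences $\Theta_{H_n}:\M_l(H_n)\to T_l(H_n)$, and $\Theta_{H_n}$ is the only morphism which extends all $\theta_\psi$. So $\Theta_{H_n}$ depends only on $H_n$. Constant sequences define $\Theta_H$ for every $H$, and (a) and (d) follow. For $\psi=1$ we have $\n_\psi=\h$, so the new map extends the one already given on $\M_{l-1}(H)$.

Property (b) holds on each $\M_\psi(H)$, by Lemma \ref{lem-descent}(1) and induction. The condition $(X,\lambda)\in S(\cdot)$ means vanishing on a certain ideal. So (b) follows from Lemma \ref{lem-local}, applied to $\Theta_H$ and $\Theta_H^{-1}$ on the cones defined by this condition.

For (c), note that $\mu^L\in\M_l(L)$, and that $\Theta_L(\mu^L)$ is $H$-invariant by (a). It is therefore the descent of a trace $\Psi\mu\in T(H)$, and $\Psi$ is a morphism on the cone of $\lie^\perp$-invariant elements of $\M_l(H)$. This cone is stable under $C(\Y)_+$, since $\gamma_l(\h)\subseteq\lie$. By Lemma \ref{lem-local} it suffices to show that $\Theta_H\mu=\Psi\mu$ when $\mu\in\M_\psi(H)$.

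In this case put $\k=\lie\cap\n_\psi$. Then $\mu$ is invariant under the closure of $\lie^\perp\n_\psi^\perp$, which is $\k^\perp$. Let $\psi'$ be the restriction of $\psi$ to $\gamma_l(\lie)$. Then $\mu^L\in\M_{\psi'}(L)$ and $\k\subseteq\n_{\psi'}$. Applying Lemma \ref{lem-fibre} to $H$ and to $L$, we see that $\Theta_H\mu$ is $\k^\perp$-invariant and that
$$(\Theta_H\mu)^K=\Theta_K(\mu^K)=\big(\Theta_L(\mu^L)\big)^K.$$
Since descent is transitive and injective, this gives $(\Theta_H\mu)^L=\Theta_L(\mu^L)$.

Finally we prove (e). The function $\hat u$ is real because $u(-X)=\overline{u(X)}$. By Lemma \ref{lem-local}, applied to $\mu\mapsto(\mu,\Theta_H\mu)$, we may assume that $\mu\in\M_\psi(H)$. Put $\n=\n_\psi$, $\nu=\mu^N$ and $w=\widehat{u|_\n}$. We have $\Theta_H\mu(u)=\Theta_N\nu(u|_N)$, so the induction hypothesis gives
\begin{equation}\label{eq-charN}
\Theta_H\mu(u)+\int w_-\,d\nu=\int w_+\,d\nu.
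\end{equation}
For $f\in\widehat\h$ put $p_\pm(f|_\n)=\int_{\n^\perp}\hat u_\pm(f\chi)\,d\chi$. The function $\chi\mapsto\hat u(f\chi)$ is the Fourier transform of some $v\in C_c(\h/\n)$ with $v(0)=w(f|_\n)$. If $(\eta_i)$ is a positive definite approximate identity in $C_c(\h/\n)$, then $0\le\hat\eta_i\le1$, $\hat\eta_i\to1$ and $\int\hat v\hat\eta_i\to v(0)$. By Fatou's lemma, $p_+$ and $p_-$ are therefore both infinite or both finite at $f|_\n$, and in the second case $p_+-p_-=w$. Thus $p_\pm=w_\pm+r$ with $r=\min(p_+,p_-)$. Adding $\int r\,d\nu$ to both sides of \eqref{eq-charN} and using \eqref{eq-Weil}, we obtain \eqref{eq-char}.
\end{proof}

\begin{remark}\label{rem-unique}
For $l=k$ we obtain equivalences $\Theta_H:\M(H)\to T(H)$. They are unique in the following sense. Suppose that morphisms $\Theta'_H:\M(H)\to T(H)$ are given for all subalgebras $\h$ of some $\g$, that they are the identity on $\M_1(H)$, and that they satisfy (c). Then $\Theta'_H=\Theta_H$. Indeed, if the two families agree on all cones $\M_{l-1}$, then (c) shows that they agree on each $\M_\psi(H)$, and Lemma \ref{lem-local} shows that they agree on $\M_l(H)$.
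\end{remark}

\section{Restriction and induction}\label{sec-funct}

We first record three compatibilities.

\begin{remark}\label{rem-compat}
{\bf (a)} $\Theta_G$ commutes with twisting by any $\chi\in[\g,\g]^\perp$. This follows from Remark \ref{rem-unique}, applied to the conjugates of the $\Theta_H$ by this twist.\\
{\bf (b)} If $\n$ is an ideal of $\g$, then $\Theta_G$ restricts to $\Theta_{G/N}$ on $\M(G/N)\subseteq\M(G)$. Indeed, by Proposition \ref{prop-main}(b), the maps $\Theta_H$ with $\h\supseteq\n$ restrict to morphisms $\M(H/N)\to T(H/N)$, and Remark \ref{rem-unique} applies to these.\\
{\bf (c)} $\Theta_H$ commutes with integrals such as those in Lemma \ref{lem-descent}(3) and (4). This follows from monotone convergence and the last assertion of Proposition \ref{prop-glue}.
\end{remark}

A continuous homomorphism $\phi$ induces a nondegenerate $*$-homomorphism $C^*(H)\to M(C^*(G))$, and we put $\phi^*\tau=\bar\tau\circ\phi$. This is functorial, because $\bar\tau(m)=\sup_i\tau(m^{1/2}v_im^{1/2})$ for every positive multiplier $m$ and every increasing approximate unit $(v_i)$. For the additive groups it is the push-forward of measures.

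\begin{proof}[Proof of Theorem \ref{thm-funct}]
Every subalgebra $\r\subseteq\g$ is joined to $\g$ by the finite chain of subalgebras $\overline{\r+\g^j}$, in which each inclusion is coabelian.

(1) The map $\phi$ is the composition of the graph embedding $\h\to\h\oplus\g$ and the projection onto $\g$. Projections are covered by Remark \ref{rem-compat}(b). By the chain above, it remains to treat a coabelian inclusion. This case follows from Lemma \ref{lem-descent}(3), Proposition \ref{prop-main}(c), and parts (a) and (c) of Remark \ref{rem-compat}.

(2) We normalize the measures on $G/R$ and $\g/\r$ by the same Haar measures on $\g$ and $\r$, and we give $\r^\perp$ the dual measure. The group $\Ad^*(R)$ preserves the coset $f\r^\perp$ and its Haar measure, so $\mu_{f,\r}$ is a well defined element of $\M(G)$. For $\r\subseteq\h\subseteq\g$, let $\mu_\h\in\M(H)$ be defined in the same way from $f|_\h$, and let $\tau_\h=\Tr\circ\ind_R^H\varphi_f$. Clearly $\Theta_R\mu_\r=\tau_\r$. Suppose that $\n\supseteq\r$ is coabelian in $\h$. Then $\mu_\h$ and $\tau_\h$ are $\n^\perp$-invariant, and
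$$\mu_\h^N=\int_{H/N}x\cdot\mu_\n\,d\dot x,\qquad\tau_\h^N=\int_{H/N}x\cdot\tau_\n\,d\dot x.$$
The first equation is Weil's formula, applied to both integrals in the definition of $\mu_\h$. The second follows from induction in stages and Lemma \ref{lem-descent}(4). Hence $\Theta_N\mu_\n=\tau_\n$ implies $\Theta_H\mu_\h=\tau_\h$, and we conclude by going up the chain.
\end{proof}

\section{General Lie pairs and the ideal lattice}\label{sec-general}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Consider the pairs $(\h,\k)$ in which $\h$ is an open $\sigma$-compact subalgebra of $\g$ and $\k$ is a compact $G_\delta$ ideal of $\h$. Then $\h/\k$ is second countable. Since $\Lambda$ is countable, every $\sigma$-compact subset of $\g$ lies in such an $\h$.

Given $\h$ and neighbourhoods $U_m$ of $0$, we can choose $\k\subseteq\bigcap U_m$. To see this, let $\Lambda=\{\lambda_1,\lambda_2,\dots\}$, and write $\h$ as an increasing union of compact sets $C_m$. Choose compact symmetric neighbourhoods $W_m\subseteq U_m\cap\h$ of $0$ such that $W_m$ contains $W_{m+1}+W_{m+1}$, all brackets of $C_m$ with $W_{m+1}$, and $\lambda_iW_{m+1}$ for $i\le m$. Then take $\k=\bigcap W_m$.

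Write $(\h,\k)\le(\h',\k')$ if $\h\subseteq\h'$ and $\k'\subseteq\k$. By the above, every countable set of pairs has an upper bound. The functions supported in $\h$ and constant on cosets of $\k$ generate subalgebras $C^*(H/K)\subseteq C^*(G)$ and $C^*(\h/\k)\subseteq C^*(\g)$, which increase with the pair. By uniform continuity, each $u\in C_c(G)$ lies in one of them. Hence every countable subset of $C^*(G)$ or $C^*(\g)$ lies in one of them. It follows that, as topological cones,
$$T(G)=\varprojlim T(H/K)\qquad\text{and}\qquad\M(G)=\varprojlim\M(H/K).$$

We check that the maps $\Theta_{H/K}$ commute with the connecting maps. Restriction from $H'/K'$ to its open subgroup $H/K'$ is covered by Theorem \ref{thm-funct}(1). For the restriction from $C^*(H/K')$ to its direct summand $C^*(H/K)$, we may assume that $\k'=0$. Write $\mu\in\M(H)$ as $\mu_1+\mu_2$, where $\mu_1$ lives on the open and closed set $\k^\perp$ and $\mu_2$ on its complement. Then $\Theta_H\mu_1=\Theta_{H/K}\mu_1$. If $\tau$ is the component of $\Theta_H\mu_2$ in $T(H/K)$, then $\Theta_H^{-1}\tau$ lives on $\k^\perp$ and is dominated by $\mu_2$. So $\tau=0$, as required.

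We define $\Theta_G=\varprojlim\Theta_{H/K}$. This is a linear homeomorphism, and \eqref{eq-char} is inherited from the groups $H/K$. The assertion on Radon measures follows from Remark \ref{rem-traces}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ideals}]
The idempotents of $\M(G)$ are classified by their supports, which are the closed invariant sets. The idempotents of $T(G)$ are classified by their kernels. The map $\Theta_G$ preserves idempotents and their order, which is determined by addition. This defines $I(\Omega)$. Letting $t\to\infty$ in $\Theta_G(t\mu)=t\Theta_G\mu$, we get $I(\supp\mu)=\ker\Theta_G\mu$.

Prime ideals therefore correspond to \emph{irreducible} closed invariant sets, that is, to the nonempty ones which are not the union of two proper closed invariant subsets. Let $G$ be $\sigma$-compact, so that the pairs $(\g,\k)$ are cofinal. Then every prime quotient of $C^*(G)$ is a quotient of one of the separable direct summands $C^*(G/K)$. Hence prime ideals are primitive \cite[3.9.1]{Dix}. Similarly, an irreducible set lies in one of the second countable open subgroups $\k^\perp$, so it is an orbit closure by Baire's theorem.

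Thus $\kappa$ maps $\widehat\g$ onto $\Prim(C^*(G))$, and its fibres are the quasi-orbits. The inverse image of the hull of $I(\Omega)$ is $\Omega$, so $\Prim(C^*(G))$ carries the quotient topology.

Finally, let $(G,\g)$ be a dualizable $k$-Lie pair, and identify the space $\g^*$ of \cite{EK} with $\widehat\g$. A standard polarization $\r$ for $f$ satisfies $f\r^\perp\subseteq\overline{\Ad^*(R)f}$ \cite[Remark 5.9]{EK}. Hence
\begin{equation}\label{eq-supp}
\supp\mu_{f,\r}=\overline{\Ad^*(G)(f\r^\perp)}=\overline{\Ad^*(G)f},
\end{equation}
and Theorem \ref{thm-funct}(2) gives $\ker(\ind_R^G\varphi_f)=\kappa(f)$.
\end{proof}

\section{GCR and CCR representations}\label{sec-GCR}

An irreducible representation is GCR if its image contains the compact operators, and it is CCR if its image consists of them.

\begin{proof}[Proof of Theorem \ref{thm-GCR}]
The representation $\pi_f$ is irreducible by \cite[Proposition 5.11]{EK}. It is CCR if and only if $\Tr\circ\pi_f$ is densely finite. By Theorems \ref{thm-main} and \ref{thm-funct}, this means that $\mu_{f,\r}$ is Radon.

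Similarly, $\pi_f$ is GCR if and only if $\Tr\circ\pi_f$ takes a finite nonzero value, that is, if and only if $\mu_{f,\r}$ is not idempotent. This means that the invariant open set $U$ on which $\mu_{f,\r}$ is locally finite meets $\supp\mu_{f,\r}$. By \eqref{eq-supp}, this is equivalent to $f\in U$.

Suppose that the orbit of $f$ is locally closed, and let $G_f$ be the stabilizer. By \cite[Lemma 7.4]{EK} and its proof, which do not use regularity, we have $G_f\subseteq R$ and $\Ad^*(R)f=f\r^\perp$, and $G/G_f\to\Ad^*(G)f$ is a homeomorphism. The Haar measure on $f\r^\perp$ is then an invariant measure on $R/G_f$. So $\mu_{f,\r}$ is the image of an invariant Radon measure on $G/G_f$. It is therefore finite near $f$, and it is Radon if the orbit is closed.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{example}\label{ex-CCR}
We construct a CCR group with a coadjoint orbit which is not locally closed. Let $p\ge5$ be prime, let $V=\bigoplus_{\mathbb N}\F_p$ be discrete, and let $C=\prod_{\mathbb N}\F_p$ be compact. Products of sequences are taken coordinatewise. Let $\g=V\ltimes\n$, where $V$ and $\n=C\oplus C\oplus V\oplus\F_p$ are abelian and
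$$[v,(a,b,c,z)]=\Big(0,\ va,\ vb,\ \sum_iv_ic_i\Big).$$
With $q=1$ this gives a $4$-Lie pair, which is dualizable over $\F_p$. Up to the sign of $v$, the action of $V$ on $\widehat\n=V\oplus V\oplus C\oplus\F_p$ is
\begin{equation}\label{eq-action}
(\alpha,\beta,\gamma,\zeta)\mapsto\big(\alpha+v\beta+\tfrac12v^2\gamma+\tfrac16\zeta v^3,\ \beta+v\gamma+\tfrac12\zeta v^2,\ \gamma+\zeta v,\ \zeta\big).
\end{equation}
Suppose that $v$ fixes the discrete coordinates $(\alpha,\beta)$ of a point. If $\zeta=0$, it fixes the point. If $\zeta\ne0$, then $\supp v\subseteq\supp\beta$, because $\beta_i=0\ne v_i$ would give $\gamma_i=-\frac12\zeta v_i=-\frac13\zeta v_i$. So every orbit meets each of the open sets on which $(\alpha,\beta)$ is constant in a finite set, and hence it is closed. A second countable transformation group with closed orbits and CCR stabilizers has a CCR crossed product \cite{Wil}. Thus $C^*(G)=C_0(\widehat\n)\rtimes V$ is CCR.

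Now let $f(v;a,b,c,z)=e^{2\pi iz/p}$. The stabilizer of $f$ contains the open subgroup $C\oplus C$, so its orbit is countable. The orbit of $f$ under $N$ is dense in the infinite compact set $f\n^\perp$, so the $G$-orbit has no isolated points. By Baire's theorem it is not locally closed.

The commuting subalgebras $\{(0,0,c,0):c\in V\}$ and $\{(0,c,c,0):c\in V\}$ of $\n$ have a sum which is not closed. So quasi-$p$ groups need not be regular, contrary to \cite[Example 8.2]{EK}. Theorem \ref{thm-ideals} shows that the homeomorphism asserted there holds nevertheless.
\end{example}

\begin{example}\label{ex-prime}
Without $\sigma$-compactness, an irreducible closed invariant set need not be an orbit closure. The construction is modelled on Katsura's prime non-primitive AF-algebra \cite{Kat}. Let $D_0$ be an uncountable set and let $D_{n+1}=D_n\times D_n$. Draw an edge from a root to each vertex in $D_0$, and two edges into each $(d,d')\in D_{n+1}$, one from $d$ and one from $d'$. Let $E$ be the set of edges. The indicator functions of the finite and infinite paths from the root form a closed set $\mathcal P\subseteq\F_p^E$. Let $W$ be the group of finitely supported cycles with coefficients in $\F_p$.

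Suppose that $x\in\mathcal P$, $w\in W$ and $x+w\in\{0,1\}^E$. Since at most $2<p$ edges enter a vertex, descending induction on the level shows that $x+w$ is a path with the same tail or end point as $x$. For a given $x$ there are only countably many such paths.

In Example \ref{ex-CCR}, replace $\mathbb N$ by $E$, omit the coordinate $a$, and restrict $v$ to $W$. Let $F_0\subseteq\widehat\n$ be the set of points $(\beta,\gamma,\zeta)=(0,x-\frac12,1)$ with $x\in\mathcal P$, and let $F=\overline{W\cdot F_0}$. By \eqref{eq-action}, $w$ keeps $\beta=0$ at such a point exactly when $x+w\in\{0,1\}^E$. So $F_0$ is open in $F$, and it meets each orbit in a countable set. As $F_0$ is not separable, $F$ has no dense orbit.

On the other hand, every nonempty open subset of $\mathcal P$ contains all extensions of some finite path, and any two finite paths have extensions with a common end point. Hence $F$ is irreducible. The map $\widehat\g\to\widehat\n$ is proper, so Zorn's lemma gives a minimal closed invariant set $\Omega\subseteq\widehat\g$ with image $F$. It is irreducible and has no dense orbit. Thus the prime ideal $I(\Omega)$ is not of the form $\kappa(f)$.
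\end{example}

\begin{example}
The assumption $\frac12\in\Lambda$ cannot be replaced by a divisibility condition on $q$ (the same difficulty is discussed in \cite{BS}). Let $q$ be even, let $\g=(\mathbb Z/q)^3$ with $[e_1,e_2]=e_3$ central, and put $X\cdot Y=X+Y+\frac q2[X,Y]$. The coadjoint action is trivial. If $f(e_3)$ is a primitive $q$-th root of unity, then $f(e_1\cdot e_2)=-f(e_1)f(e_2)$. A positive definite function of modulus one is multiplicative, so $f$ is not positive definite on $G$. Hence no trace satisfies \eqref{eq-char} for the point mass at $f$.
\end{example}

\end{document}
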